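\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{mathtools,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Cx}{\mathbf{C}}
\newcommand{\Sp}{\mathbf{S}^2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\oo}{\infty}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\err}{\mathfrak{e}}
\newcommand{\aeff}{a^{\mathrm{eff}}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\mn}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

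\title{Uniform convergence and error estimates in the stochastic
homogenization of the Landau-Lifshitz-Gilbert equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Landau-Lifshitz-Gilbert equation with a stationary ergodic,
merely measurable exchange coefficient and a H\"older continuous initial datum
of finite energy. We prove that the weak solutions satisfying the energy
inequality converge uniformly, without extraction, for as long as the
homogenized solution is continuous. For Lipschitz data in a $C^2$ domain the
error is $O(\eps|\log\eps|)$ in periodic media, and $O(\eps|\log\eps|^{3/2})$
in random media with a finite range of dependence in dimension $d\ge3$. These
rates are optimal up to the logarithms. We also prove that all limit points
satisfy the energy inequality of the homogenized equation, for all times.
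\end{abstract}

\section{Introduction}

In a composite ferromagnet, such as a spring magnet, several phases are mixed
at a very small scale. The material parameters jump from one grain to the next
and the grains have no regular arrangement. A quantitative theory of these
materials should therefore allow coefficients that are both discontinuous and
random.

If exchange is the only interaction, the magnetization $u^\eps(t,x)\in\Sp$ of a
sample $\D\subset\R^d$ solves, in $Q_T=(0,T)\times\D$,
\begin{equation}\label{LLG}
\left\{\begin{aligned}
&\partial_tu^\eps=u^\eps\times\dv(a^\eps\nabla u^\eps)
 -\lambda\,u^\eps\times\big(u^\eps\times\dv(a^\eps\nabla u^\eps)\big),\\
&a^\eps\nabla u^\eps\cdot n=0\ \text{ on }\partial\D,\qquad u^\eps(0)=u_0 .
\end{aligned}\right.
\end{equation}
Here $\lambda>0$ and $a^\eps(x)=a(x/\eps,\om)$, where $a$ is a stationary
ergodic field of symmetric, bounded, uniformly elliptic matrices. Alouges, de
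Bouard, Merlet and Nicolas~\cite{ABMN} proved that, almost surely, weak solutions
converge weakly in $H^1(Q_T)$, along a subsequence, to a weak solution of the
same equation with a constant matrix $\aeff$. Their theorem gives no rate and
does not say which weak solution is selected. Nor does it give the energy
inequality of the homogenized equation: as they observe, the initial energies
converge to $\frac12\int\E(a)\nabla u_0\cdot\nabla u_0$, which in general exceeds
the homogenized energy of $u_0$. Consequently the weak-strong uniqueness
theorems of~\cite{DS,DIP} cannot be applied to the limit.

The error estimates that we know of concern classical solutions and smooth
periodic coefficients. On the torus, Leitenmaier and Runborg~\cite{LR} obtain an
error $O(\eps)$ in $L^2$, assuming that $\nabla u^\eps$ is bounded uniformly in
$\eps$. Chen, Liu and Sun~\cite{CLS} remove this assumption and treat the Neumann
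problem, for smooth data $u_0^\eps$ adapted to the microstructure and on some
initial time interval independent of $\eps$. Without stray field, their error is
$O(\eps|\log\eps|^2)$ in $L^2$, and in $H^1$ after subtraction of a Neumann
corrector. Guan, Qi and Sun~\cite{GQS} adapt this analysis to the torus. These two
papers also include lower order fields, which are not considered here.

We require no regularity of $a$, no preparation of the datum and no a priori
bound on $u^\eps$ beyond the energy inequality. Let $u_0\in H^1(\D,\Sp)$ be
H\"older continuous, and let $[0,T^*)$ be the maximal interval on which the
homogenized problem has a continuous solution $\bar u$. Our main result,
Theorem~\ref{main}, states that for every $T<T^*$ and small $\eps$ the weak
solution $u^\eps$ is unique on $[0,T]$, and that $u^\eps\to\bar u$ uniformly. If
$\D$ is of class $C^2$ and $u_0$ is Lipschitz, then almost surely
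\begin{equation}\label{rates}
\|u^\eps-\bar u\|_{L^\oo(Q_T)}=
\begin{cases}
O(\eps|\log\eps|)&\text{if $a$ is periodic,}\\
O(\eps|\log\eps|^{3/2})&\text{if $a$ has a finite range of dependence and $d\ge3$.}
\end{cases}
\end{equation}
The second case contains the two-phase Poisson medium given as an example
in~\cite{ABMN}. The theorem also provides a rate for H\"older data and a
corrector estimate for $\nabla u^\eps$. Finally, it shows that the excess of
initial energy is dissipated instantaneously in the limit, so that every limit
point obeys the homogenized energy inequality, even after $T^*$.

The proof rests on two constructions. First, a holomorphic retraction of a
neighborhood of $\Sp$ in $\Cx^3$ onto $\Sp$ lifts the quasilinear
equation~\eqref{LLG} to a semilinear one. Reductions to complex Ginzburg-Landau
equations by stereographic projection~\cite{GdL} or by moving frames~\cite{Mel}
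are well known. Ours, which is in the spirit of Jouanolou's device in algebraic
geometry~\cite{Jou}, puts no restriction on the range of $u_0$ and needs no
choice of gauge. Second, a quadratic correction bounds the nonlinear
homogenization error by a constant times the error in nine linear problems. The
other tools are adapted from the literature: scale invariant norms as
in~\cite{KL,Wang}, Angenent's parameter trick~\cite{Ang}, the relative energy
method of~\cite{DS,DIP}, and the treatment of boundary layers by
duality~\cite{Sus,Shen}. Uniform error estimates for elliptic problems can be
found in~\cite{KLS} (linear systems) and~\cite{NR} (nonlinearities that do not
involve the gradient).

Section 2 is deterministic. It gives existence, uniqueness and stability for
measurable coefficients, with constants that depend on the coefficient only
through its ellipticity bounds. Section 3 applies this theory to
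homogenization, first for linear equations and then for~\eqref{LLG}.

\section{The equation with measurable coefficients}

\subsection{The framework}

We fix a bounded connected Lipschitz domain $\D\subset\R^d$, $d\ge2$, and numbers
$\lambda>0$ and $0<c_1\le c_2$. We set $\zeta=\lambda+\ii$,
$\kappa=\lambda/(1+\lambda^2)$ and $\D_r(x)=\D\cap B_r(x)$. Constants $C$ depend
only on $\D,\lambda,c_1,c_2$. Repeated indices are summed, and $\|\cdot\|_p$ is the
norm of $L^p(\D)$. The modulus of continuity
$m(f,r)=\sup_{|x-y|\le r}|f(x)-f(y)|$ of a function on $\overline\D$ satisfies
$m(f,Lr)\le CL\,m(f,r)$ for $L\ge1$.

In this section $a$ and $b$ are arbitrary measurable fields of real symmetric
matrices with eigenvalues in $[c_1,c_2]$. We write, without complex conjugation,
\[
\Gamma_a(f,g)=a_{pq}\,\partial_pf\cdot\partial_qg,\qquad
\Gamma_a(f)=\Gamma_a(f,f),\qquad E_a(f)=\frac12\int_\D\Gamma_a(f).
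\]
From now on $\dv F$ is the linear form
$\varphi\mapsto-\int_\D F\cdot\nabla\varphi$ on $H^1(\D)$, so that
$A_a=-\dv(a\nabla\,\cdot)$ includes the Neumann condition. Identities that also
contain $L^1$ terms are tested against $H^1\cap L^\oo(\D)$.

\begin{definition}\label{weak}
Let $u_0\in H^1(\D,\Sp)$. A \emph{weak solution} on $[0,T]$, with coefficient $a$
and datum $u_0$, is a map $u$ such that:
\begin{enumerate}[(D1)]
\item $u\in H^1(Q_T,\Sp)\cap L^\oo(0,T;H^1(\D))$;
\item for every $\varphi\in C^\oo(\overline{Q_T},\R^3)$,
\[
\int_{Q_T}(\partial_tu+\lambda u\times\partial_tu)\cdot\varphi
=(1+\lambda^2)\int_{Q_T}a_{pq}(\partial_qu\times u)\cdot\partial_p\varphi;
\]
\item $u(0)=u_0$;
\item $E_a(u(t))+\kappa\int_0^t\|\partial_tu\|_2^2\le E_a(u_0)$ for every
$t\in[0,T]$.
\end{enumerate}
\end{definition}

Such solutions are provided for every $T$ by the construction of~\cite{AS}. The
definition in~\cite{ABMN} has compactly supported test functions and a larger
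right-hand side in (D4). We keep the boundary condition and the exact energy
inequality, because our uniqueness proof uses them. As in~\cite{Chen}, the test
functions $u\times\varphi$ show that (D2) is equivalent to
\begin{equation}\label{tension}
A_au=\Gamma_a(u)\,u-\tau_u\quad\text{for a.e. }t,\qquad\text{where }
\tau_u=\frac{\lambda\,\partial_tu-u\times\partial_tu}{1+\lambda^2}.
\end{equation}

\subsection{Linear estimates}

Let $P_a=\partial_t+\zeta A_a$ and $S_a(t)=e^{-t\zeta A_a}$. We use the following
known facts. We have $S_a(t)1=1$, and there is $\nu\in(0,1)$, depending only on
$\D,c_1,c_2$, such that the symmetric kernel $k_t$ of $S_a(t)$ satisfies
\begin{equation}\label{gauss}
|k_t(x,y)|+t|\partial_tk_t(x,y)|
+\Big(\frac{\sqrt t}{|x-x'|}\Big)^{\nu}|k_t(x,y)-k_t(x',y)|
\le Ct^{-d/2}e^{-|x-y|^2/(Ct)}
\end{equation}
for $0<t\le2$ and $0<|x-x'|\le\sqrt t$. For the kernel of $e^{-tA_a}$ these are
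the Nash-Aronson estimates with Neumann conditions~\cite{AT,tER}. The Gaussian
bound extends to complex times in any closed subsector of the right
half-plane~\cite[Chapter 3]{Dav}, \cite[Chapters 6 and 7]{Ouh}. Cauchy's formula
then bounds $\partial_tk_t$, and the factorization
$S_a(t)=e^{-\lambda tA_a/2}e^{-(\lambda/2+\ii)tA_a}$ gives the H\"older bound.
It follows from~\eqref{gauss} that, for $r\le\sqrt t$,
\begin{equation}\label{semigroup}
\|S_a(t)f-f\|_\oo+t\|A_aS_a(t)f\|_\oo+(\sqrt t/r)^\nu\,m(S_a(t)f,r)\le C\,m(f,\sqrt t).
\end{equation}
The same holds for $e^{-tA_a}$, and with $\|f\|_\oo$ on the right if $f$ is only
bounded.

Given $x\in\overline\D$ and $r>0$, let $\varpi(y)=e^{\gamma|y-x|/r}$, where
$\gamma=\gamma(c_1,c_2)\in(0,1)$ is small. Testing with $\varpi^2\overline\psi$
shows that
\begin{equation}\label{weighted}
\psi+r^2A_a\psi=g+r\dv F\quad\Longrightarrow\quad
\|\varpi\psi\|_2+r\|\varpi\nabla\psi\|_2\le C(\|\varpi g\|_2+\|\varpi F\|_2).
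\end{equation}
With~\eqref{gauss}, this gives for $\psi=k_{r^2}(x,\cdot)$ and $r^2\le2$
\begin{equation}\label{kernel}
\|\varpi\psi\|_2+r\|\varpi\nabla\psi\|_2+r^2\|\varpi A_a\psi\|_2\le Cr^{-d/2}.
\end{equation}

Pointwise gradient bounds fail for measurable coefficients, so we use Morrey
norms. Let $\alpha=\nu/2$ and
\[
[g]_T=\sup_{x\in\overline\D,\ 0<r^2\le t\le T}
\Big(\frac{\sqrt t}{r}\Big)^\alpha\frac1{r^d}\int_{t-r^2}^t\int_{\D_r(x)}|g|,
\qquad \mn F_T=\big[|F|^2\big]_T^{1/2}.
\]
Let $X_T$ be the Banach space of continuous functions on
$(0,T]\times\overline\D$, with values in $\Cx$ or $\Cx^3$, for which
$\|z\|_{X_T}=\|z\|_{L^\oo(Q_T)}+\mn{\nabla z}_T$ is finite. We write
$\cG_af(t)=\int_0^tS_a(t-s)f(s)\,ds$.

\begin{lem}\label{linear}
Let $T\le2$, $z_0\in C(\overline\D)$ and $[g]_T+\mn F_T<\oo$. Set
\[
\vartheta(\xi)=[g]_T\,\xi^\alpha+\big(m(z_0,\sqrt T)+\mn F_T\big)\xi^{\alpha/2}.
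\]
Then $z=S_az_0+\cG_a(g+\dv F)$ is the only weak solution in $L^2(0,T;H^1(\D))$ of
$P_az=g+\dv F$, $z(0)=z_0$. Moreover:
\begin{enumerate}[(a)]
\item $\|z-z_0\|_{L^\oo(Q_T)}+\mn{\nabla z}_T\le C\vartheta(1)$;
\item $|z(s,x')-z(t,x)|\le C\vartheta(r/\sqrt t)$ if $0\le t-r^2\le s\le t\le T$
and $|x-x'|\le2r$;
\item if $z_0=0$ and $F=0$, then $\mn{\nabla z}_T^2\le C\|z\|_{L^\oo(Q_T)}[g]_T$.
\end{enumerate}
\end{lem}

\begin{proof}
Uniqueness follows from the energy estimate. The pointwise bounds on $S_az_0$
follow from~\eqref{semigroup}. Let $y=z-S_az_0$. For $\ell^2\le t$, let $I_\ell$
be the contribution of $s\in(t-\ell^2,t-\ell^2/4)$ to $y(t)$. We can write
$I_\ell=S_a(\ell^2/8)I'_\ell$, where $I'_\ell$ involves kernels at times in
$[\ell^2/8,\ell^2]$. Cover $\D$ by balls of radius $\ell$ with bounded overlap.
Using~\eqref{gauss} for $g$, and~\eqref{kernel} with the Cauchy-Schwarz inequality
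for $F$, we get $\|I'_\ell\|_\oo\le C\vartheta(\ell/\sqrt t)$. Hence
\[
\|I_\ell\|_\oo\le C\vartheta(\ell/\sqrt t),\qquad
m(I_\ell,r)\le C\min\{1,(r/\ell)^\nu\}\,\vartheta(\ell/\sqrt t).
\]
Since $\alpha<\nu$, summing over $\ell=2^{-n}\sqrt t$ gives
$\|y(t)\|_\oo\le C\vartheta(1)$ and $m(y(t),r)\le C\vartheta(r/\sqrt t)$. For
$t/2\le s<t$, the difference $y(t)-y(s)$ is the sum of $(S_a(t-s)-1)y(s)$ and of
the $I_\ell$ with $\ell=2^{-n}\sqrt{t-s}$. It is therefore bounded by
$C\vartheta(\sqrt{1-s/t})$. For $s<t/2$ the same bound follows from the bound on
$|y|$. This proves (b) and the first half of (a).

Let $\hat z=z-z(t,x)$ and let $\chi$ be a cut-off between $B_r(x)$ and $B_{2r}(x)$.
If $g$ is bounded, we test with $\chi^2\overline{\hat z}$ and take real parts. As
$\operatorname{Re}\zeta>0$, we obtain
\[
\int_{t-r^2}^t\int_{\D_r(x)}|\nabla z|^2\le C\int_{\D_{2r}(x)}|\hat z(t-r^2)|^2
+C\int_{t-r^2}^t\int_{\D_{2r}(x)}\Big(\frac{|\hat z|^2}{r^2}+|g||\hat z|+|F|^2\Big).
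\]
For general $g$ we truncate. The corresponding solutions converge boundedly and
pointwise, and weakly in $L^2(0,T;H^1)$, so the equation and the inequality pass
to the limit. Inserting (b) completes the proof of (a). In case (c), $|\hat z|$ is
bounded both by $2\|z\|_{L^\oo}$ and by $C[g]_T(r/\sqrt t)^\alpha$. We bound
$|\hat z|^2$ by the product of these two quantities and $|g||\hat z|$ by
$2\|z\|_{L^\oo}|g|$.
\end{proof}

\subsection{Construction of a semilinear lift}

Let $\Pi_u$ be the orthogonal projection of $\R^3$ onto $u^\perp$.

\begin{lem}\label{retraction}
There are a neighborhood $\mathcal U$ of $\Sp$ in $\Cx^3$, a smooth Lipschitz map
$\pi:\mathcal U\to\Sp$ equal to the identity on $\Sp$, and maps
$B_{jk}=B_{kj}\in C_c^\oo(\Cx^3,\Cx^3)$, $1\le j,k\le3$, such that for
$z\in\mathcal U$ and $\xi,\xi'\in\Cx^3$,
\begin{equation}\label{holo}
D\pi(z)(\ii\xi)=\pi(z)\times D\pi(z)\xi,\qquad
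D\pi(z)\big(B_{jk}(z)\xi_j\xi'_k\big)=\Pi_{\pi(z)}D^2\pi(z)(\xi,\xi').
\end{equation}
\end{lem}

\begin{proof}
Near $\Sp$, let $n(z)$ be the principal square root of $z_1^2+z_2^2+z_3^2$ and
\[
\Xi(z)=\frac{z_1+\ii z_2}{n(z)+z_3}=\frac{n(z)-z_3}{z_1-\ii z_2}\in\Cx\cup\{\oo\}.
\]
The numbers $n\pm z_3$ never vanish together, so $\Xi$ is a holomorphic map into
the Riemann sphere. Its restriction to $\Sp$ is the stereographic projection.
This conformal diffeomorphism carries $\xi\mapsto u\times\xi$ to multiplication by
$\ii$, the sign being checked at $u=e_3$. Thus
$\pi=(\Xi|_{\Sp})^{-1}\circ\Xi$ satisfies the first identity. In other words,
$D\pi(z)$ is $\Cx$-linear when $\pi(z)^\perp$ has the complex structure
$\pi(z)\times\cdot$. Differentiating the identity, we find
\[
D^2\pi(\ii\xi,\xi')=D\pi\,\xi'\times D\pi\,\xi+\pi\times D^2\pi(\xi,\xi').
\]
The first term on the right is parallel to $\pi$, so $\Pi_\pi D^2\pi$ is
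$\Cx$-bilinear. The map $D\pi(z)$ is onto $\pi(z)^\perp$ for $z\in\Sp$, hence for
$z$ nearby. Let $R(z)$ be the inverse of its restriction to
$(\ker D\pi(z))^\perp$; it is $\Cx$-linear and smooth in $z$. We take
$B_{jk}=R\,\Pi_\pi D^2\pi(e_j,e_k)$, multiply by a cut-off, and choose
$\mathcal U$ small.
\end{proof}

The lifted problem, for $z$ with values in $\Cx^3$, is
\begin{equation}\label{lift}
P_az=\cN_a(z):=\zeta B_{jk}(z)\,\Gamma_a(z_j,z_k),\qquad z(0)=u_0.
\end{equation}
We call $(u_0,T)$ \emph{admissible} if $u_0\in C(\overline\D,\Sp)$, $0<T\le1$ and
$m(u_0,\sqrt T)\le\delta_0$. The number $\delta_0>0$ depends only on
$\D,\lambda,c_1,c_2$. It will be decreased finitely many times, and the constants
$C$ do not depend on it. Let $V=H^1(\D)\cap C(\overline\D)$.

\begin{prop}\label{local}
There is $\delta_1>0$, depending only on $\D,\lambda,c_1,c_2$, such that for
admissible $(u_0,T)$ problem~\eqref{lift} has a solution $z\in X_{2T}$ with the
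following properties.
\begin{enumerate}[(a)]
\item The map $\mu\mapsto z(\mu\,\cdot)\in X_T$ is smooth near $\mu=1$, we have
$z\in C^\oo((0,T],V)$, and for $0<t\le T$,
\begin{equation}\label{apriori}
\|z-z(0)\|_{L^\oo(Q_t)}+\mn{\nabla z}_t+\|s\,\partial_sz\|_{X_t}\le C\,m(u_0,\sqrt t).
\end{equation}
\item If $\tilde z\in X_T$ solves $P_a\tilde z=\cN_a(\tilde z)+g+\dv F$ with datum
$\tilde z_0\in C(\overline\D)$, and $\mn{\nabla\tilde z}_T\le\delta_1$, then
\[
\|z-\tilde z\|_{X_T}\le C\big(\|u_0-\tilde z_0\|_\oo+[g]_T+\mn F_T\big).
\]
\end{enumerate}
We call $z$ the \emph{lift} associated with $a$ and $u_0$.
\end{prop}

\begin{proof}
Let $t\le2$ and $\mathcal K_t=\{z\in X_t:\mn{\nabla z}_t\le\delta_1\}$, with
$\delta_1\le1$. The map $\cN_a$ is smooth from $X_t$ to the space normed by
$[\cdot]_t$. On $\mathcal K_t$ it satisfies
\[
[\cN_a(z)]_t\le C\mn{\nabla z}_t^2,\qquad
[\cN_a(z)-\cN_a(z')]_t\le C\delta_1\|z-z'\|_{X_t}.
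\]
By Lemma~\ref{linear} we can fix $\delta_1$ so that, on $\mathcal K_t$, the map
$\cG_a\cN_a$ is $\frac14$-Lipschitz and
$\|\cG_a\cN_a(z)\|_{X_t}\le\frac14\mn{\nabla z}_t$. For small $\delta_0$, the map
$z\mapsto S_au_0+\cG_a\cN_a(z)$ is then a contraction of $\mathcal K_{2T}$. Its
fixed point satisfies (b). Applying Lemma~\ref{linear} on $(0,t)$, for any
$t\le2T$, bounds the first two terms of~\eqref{apriori}.

For $\mu$ near $1$, the function $z_\mu(t)=z(\mu t)$ satisfies
$\mn{\nabla z_\mu}_T\le C\delta_0<\delta_1$ and
\[
z_\mu=S_au_0+\cG_a\big(\mu\cN_a(z_\mu)+(\mu-1)\zeta\dv(a\nabla z_\mu)\big).
\]
The right-hand side is smooth in $(\mu,z_\mu)$ and $\frac12$-Lipschitz in
$z_\mu\in\mathcal K_T$. Hence $z_\mu$ coincides with the smooth branch given by the
implicit function theorem. In particular $(t\partial_t)^nz\in X_T$ for all $n$, and
$z\in C^\oo((0,T],V)$. Finally $\dot z=t\partial_tz$ solves
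\[
\dot z=\cG_a\big(D\cN_a(z)\dot z+\cN_a(z)+\zeta\dv(a\nabla z)\big),
\]
which gives $\|\dot z\|_{X_t}\le C\mn{\nabla z}_t$.
\end{proof}

For small $\delta_0$ the lift takes its values in $\mathcal U$, by~\eqref{apriori}.
For every $t\in(0,T]$ we have $z(t)\in V$ and $A_az(t)\in L^1(\D)$, so the usual
chain and product rules for $A_a$ apply.

\begin{prop}\label{projection}
Let $(u_0,T)$ be admissible with $u_0\in H^1(\D)$. Then $v=\pi(z)$ is a weak
solution on $[0,T]$, continuous on $\overline{Q_T}$, with equality in (D4). For
every $t\in(0,T]$, the map $v(t)$ is H\"older continuous, \eqref{tension} holds, and
\begin{equation}\label{vbound}
\|v(t)-u_0\|_\oo+t\|\partial_tv(t)\|_\oo\le C\,m(u_0,\sqrt t).
\end{equation}
\end{prop}

\begin{proof}
The continuity properties and~\eqref{vbound} follow from~\eqref{apriori} and
Lemma~\ref{linear}(b). By the chain rule,
$A_av=D\pi(z)A_az-a_{pq}D^2\pi(z)(\partial_pz,\partial_qz)$. Hence~\eqref{holo} gives
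\[
\partial_tv=(\lambda+v\times)\,D\pi(z)\big(-A_az+B_{jk}(z)\Gamma_a(z_j,z_k)\big)
=-(\lambda+v\times)\,\Pi_vA_av .
\]
Thus $\tau_v=-\Pi_vA_av$. Since $|v|=1$ implies $v\cdot A_av=\Gamma_a(v)$, this
is~\eqref{tension}. Testing with $\partial_tv$ gives
$\frac d{dt}E_a(v)=-\kappa\|\partial_tv\|_2^2$ on $(0,T]$.

It remains to show that $E_+=\lim_{t\downarrow0}E_a(v(t))$, which lies in
$[E_a(u_0),\oo]$, equals $E_a(u_0)$. The equation yields
\[
\frac12\frac d{dt}\|v-u_0\|_2^2=\int_\D\Big(-\lambda\Gamma_a(v)\,v\cdot u_0
+\lambda\Gamma_a(v,u_0)+a_{pq}\det(\partial_pv,\partial_qu_0,v)\Big).
\]
As $t\downarrow0$, $v(t)\to u_0$ uniformly. If $E_+=\oo$, the right-hand side tends
to $-\oo$. Otherwise $v(t)\rightharpoonup u_0$ in $H^1$, the integral of the last term
tends to $0$ by symmetry of $a$, and the right-hand side tends to
$2\lambda(E_a(u_0)-E_+)$. The limit cannot be negative, because $\|v-u_0\|_2^2$ is
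nonnegative and vanishes at $t=0$.
\end{proof}

\subsection{Uniqueness of weak solutions}

\begin{thm}\label{unique}
Let $(u_0,T)$ be admissible, with $u_0\in H^1(\D)$ H\"older continuous. Then
$v=\pi(z)$ is the only weak solution on $[0,T]$.
\end{thm}

\begin{proof}
We drop the index $a$. We first show that, for $0<t\le T$ and real
$\varphi\in H^1\cap L^\oo$,
\begin{equation}\label{hardy}
\int_\D\Gamma(v(t))\varphi^2\le C\delta_0^2\big(\|\nabla\varphi\|_2^2+t^{-1}\|\varphi\|_2^2\big).
\end{equation}
By a partition of unity $\sum\chi_l^2=1$ at scale $\sqrt t$, we may assume that
$\varphi$ vanishes outside some $\D_{\sqrt t}(x)$. On this set
$|v-v(t,x)|+t|\tau_v|\le C\delta_0$, by~\eqref{vbound}. Testing~\eqref{tension} with
$(v-v(t,x))\varphi^2$ gives
\[
\int\Gamma(v)\varphi^2\le C\delta_0\int\big(\Gamma(v)\varphi^2
+|\varphi||\nabla v||\nabla\varphi|\big)+C\delta_0^2t^{-1}\|\varphi\|_2^2,
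\]
and~\eqref{hardy} follows by absorption.

Let $u$ be a weak solution and set
\[
w=u-v,\qquad Y(t)=\|\nabla w(t)\|_2^2+\int_0^t\|\partial_tw\|_2^2,\qquad
H(t)=\int_\D\tau_v\cdot u .
\]
The function $Y$ is bounded. Since $w(0)=0$, we have, using~\eqref{hardy},
\begin{equation}\label{wY}
\|w(t)\|_2^2\le tY(t),\qquad \int_\D\Gamma(v)|w|^2\le C\delta_0^2\,Y(t).
\end{equation}
We test~\eqref{tension} for $v$ with $w$. As $\tau_v\cdot v=0$ and
$v\cdot w=-|w|^2/2$, we get
\begin{equation}\label{relative}
E(u)-E(v)+H=E(w)-\frac12\int_\D\Gamma(v)|w|^2 .
\end{equation}
By (D4) and weak continuity, $u(t)$ and $v(t)$ tend to $u_0$ strongly in $H^1$ as
$t\downarrow0$. Hence $Y(t)\to0$, and $H(t)\to0$ by~\eqref{wY} and~\eqref{relative}.

Since $v\in C^\oo((0,T],V)$, the function $H$ is locally absolutely continuous on
$(0,T]$, and we may differentiate~\eqref{tension} for $v$ in time. This gives
\[
H'=\int_\D\Big(2\Gamma(v,\partial_tv)\,v\cdot u+\Gamma(v)\,\partial_tv\cdot u
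-\Gamma(\partial_tv,u)+\tau_v\cdot\partial_tu\Big).
\]
We substitute $v\cdot u=1-|w|^2/2$, $\partial_tv\cdot u=\partial_tv\cdot w$ and
\begin{gather*}
\int\Gamma(v,\partial_tv)=-\kappa\|\partial_tv\|_2^2,\qquad
\int\Gamma(\partial_tv,u)=\int\big(\Gamma(u)\,w-\tau_u\big)\cdot\partial_tv,\\
\tau_u\cdot\partial_tv+\tau_v\cdot\partial_tu=2\kappa\,\partial_tu\cdot\partial_tv
-\frac{\det(w,\partial_tw,\partial_tv)}{1+\lambda^2}.
\end{gather*}
The result is $H'=2\kappa\int\partial_tw\cdot\partial_tv-\mathcal I$, where
\[
\mathcal I=\int_\D\Big(\Gamma(v,\partial_tv)|w|^2
+\big(\Gamma(w)+2\Gamma(v,w)\big)\,w\cdot\partial_tv
+\frac{\det(w,\partial_tw,\partial_tv)}{1+\lambda^2}\Big).
\]
By (D4) for $u$, the energy equality for $v$ and~\eqref{relative}, we deduce
\begin{equation}\label{relineq}
E(w(t))+\kappa\int_0^t\|\partial_tw\|_2^2\le C\delta_0^2\,Y(t)+\int_0^t|\mathcal I| .
\end{equation}
To remove the gradient of $\partial_tv$ from $\mathcal I$, we test~\eqref{tension} for
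$v$ with $|w|^2\partial_tv$:
\[
\int\Gamma(v,\partial_tv)|w|^2=-\kappa\int|\partial_tv|^2|w|^2
-2\int a_{pq}(\partial_tv\cdot\partial_pv)(w\cdot\partial_qw).
\]
Let $L(t)=\|\partial_tv(t)\|_\oo$. By~\eqref{vbound}, $tL(t)\le C$, and $L$ is
integrable on $(0,T)$ because $u_0$ is H\"older continuous. Using~\eqref{wY},
\[
|\mathcal I|\le CL\big(Y+L\|w\|_2^2+\|w\|_2\|\partial_tw\|_2\big)
\le CLY+\frac\kappa2\|\partial_tw\|_2^2 .
\]
For small $\delta_0$, \eqref{relineq} becomes $Y(t)\le C\int_0^tLY$. Gronwall's lemma
gives $Y=0$.
\end{proof}

\begin{rem}\label{restart}
The theorem can be iterated. Indeed, if a weak solution $u$ is defined beyond $T$,
then $u(T)$ is H\"older continuous and (D4) is an equality at time $T$, so that
$u(T+\cdot)$ is a weak solution with datum $u(T)$.

For a H\"older continuous $u_0\in H^1(\D,\Sp)$, let $T^*(a,u_0)$ be the supremum of
the $T$ for which there is a weak solution $u$ that is continuous on
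$\overline{Q_T}$. It is positive by Proposition~\ref{projection}. By uniform
continuity, there is $h>0$ such that $(u(t),h)$ is admissible for all $t\le T$.
Hence all weak solutions coincide before $T^*(a,u_0)$ and satisfy the energy
equality there.
\end{rem}

\subsection{Comparison of two coefficient fields}

Let $(u_0,T)$ be admissible, let $z$ be the lift associated with $a$ and $u_0$, and
let $Z$ be the lift associated with $b$ and $u_0$. For each of the nine functions
$f\in\{Z_j,\ Z_jZ_k:1\le j\le k\le3\}$, let $\cJ f$ solve the linear problem
$P_a(\cJ f)=P_bf$, $\cJ f(0)=f(0)$. We define the \emph{linear error} by
\begin{equation}\label{linerr}
\err=\max_f\|\cJ f-f\|_{L^\oo(Q_T)} .
\end{equation}

\begin{thm}\label{transfer}
If $m(u_0,r)\le Mr^\beta$ for all $r$, with $0<\beta\le1$, then
\[
\|z-Z\|_{L^\oo(Q_T)}\le C(1+M/\beta)\,\err .
\]
\end{thm}

\begin{proof}
We write $K$ for constants $C(1+M/\beta)$. The product rule reads
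\begin{equation}\label{product}
P_a(f_1f_2)=f_1P_af_2+f_2P_af_1-2\zeta\Gamma_a(f_1,f_2).
\end{equation}
In particular each $G=P_bf$ is quadratic in $\nabla Z$, with coefficients that depend
smoothly on $Z$. By Proposition~\ref{local}(a), $\mu\mapsto G(\mu\,\cdot)$ is smooth
for the norm $[\cdot]_T$, and $[G]_t+[s\,\partial_sG]_t\le C\,m(u_0,\sqrt t)^2$. The
function $Y_\mu=\cJ f(\mu\,\cdot)$ solves
\[
Y_\mu=S_af(0)+\cG_a\big(\mu G(\mu\,\cdot)+(\mu-1)\zeta\dv(a\nabla Y_\mu)\big).
\]
By a Neumann series it depends smoothly on $\mu$ near $1$. Differentiating at
$\mu=1$ and using Lemma~\ref{linear}, we see that $\cJ f$ belongs to
$C^\oo((0,T],V)$ and satisfies~\eqref{apriori}. In particular $\err\le C\delta_0$.

Let $y=(\cJ Z_j)_j$ and $g=\cN_b(Z)$, so that $P_ay=g$. We have
$|\partial_ty|\le CMt^{\beta/2-1}$, and
$\int_{t-r^2}^ts^{\beta/2-1}ds\le2r^2/(\beta t)$ for $r^2\le t\le1$. Therefore
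\begin{equation}\label{Ay}
[\partial_ty]_T+[A_ay]_T\le K .
\end{equation}
Define
\[
\rho_{jk}=\tfrac12\big(\cJ(Z_jZ_k)-y_jy_k\big),\qquad
\theta=B_{jk}(y)\rho_{jk},\qquad \tilde z=y+\theta .
\]
Then $\rho(0)=0$, $|\rho|+|\theta|\le C\err$, and by~\eqref{product}
\begin{equation}\label{rho}
P_a\rho_{jk}=\zeta\big(\Gamma_a(y_j,y_k)-\Gamma_b(Z_j,Z_k)\big)
+\tfrac12(Z_j-y_j)g_k+\tfrac12(Z_k-y_k)g_j .
\end{equation}
Thus $[P_a\rho]_T\le C\delta_0^2$, and Lemma~\ref{linear}(c) gives
\begin{equation}\label{theta}
\mn{\nabla\rho}_T^2+\mn{\nabla\theta}_T^2\le C\delta_0^2\,\err .
\end{equation}

Let us write $\equiv$ for equality up to a term $g'+\dv F'$ with
$[g']_T+\mn{F'}_T\le K\err$. If $y'$ is the real or imaginary part of a component of
$y$ and $\Phi$ is a fixed smooth function, then~\eqref{Ay} shows that
\begin{equation}\label{cross}
\Phi(y)\Gamma_a(y',\rho_{jk})=\dv\big(\rho_{jk}\Phi(y)\,a\nabla y'\big)
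+\rho_{jk}\Phi(y)A_ay'-\rho_{jk}\Gamma_a(\Phi(y),y')\equiv0 .
\end{equation}
By~\eqref{product},
\[
P_a\tilde z=g+B_{jk}(y)P_a\rho_{jk}+\rho_{jk}P_a\big(B_{jk}(y)\big)
-2\zeta\Gamma_a\big(B_{jk}(y),\rho_{jk}\big).
\]
The third term is $\equiv0$, since the chain rule and~\eqref{Ay} give
$[P_a(B_{jk}(y))]_T\le K$. The fourth is $\equiv0$ by~\eqref{cross}. In the second we
insert~\eqref{rho} and use $|B_{jk}(y)-B_{jk}(Z)|\le C\err$. We obtain
$P_a\tilde z\equiv\cN_a(y)$. On the other hand,
\[
\cN_a(\tilde z)\equiv\zeta B_{jk}(y)\Gamma_a(\tilde z_j,\tilde z_k)
=\cN_a(y)+2\zeta B_{jk}(y)\Gamma_a(y_j,\theta_k)+\zeta B_{jk}(y)\Gamma_a(\theta_j,\theta_k).
\]
The middle term is a sum of terms of the form~\eqref{cross} and of terms bounded by
$C\err|\nabla y|^2$. The last term is $\equiv0$ by~\eqref{theta}. Hence
$P_a\tilde z\equiv\cN_a(\tilde z)$. Moreover $\tilde z(0)=u_0$ and
$\mn{\nabla\tilde z}_T\le C\delta_0\le\delta_1$. Proposition~\ref{local}(b) gives
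$|z-\tilde z|\le K\err$, and we conclude since $|\tilde z-Z|\le C\err$.
\end{proof}

\section{Application to stochastic homogenization}

\subsection{The stochastic framework}

Let $(\Omega,\mathcal F,\mathbb P)$ be a probability space with a measurable action
$(T_x)_{x\in\R^d}$, and let $a(x,\om)$ be a measurable matrix field. We assume:
\begin{enumerate}[(H1)]
\item Stationarity: each $T_x$ preserves $\mathbb P$, and $a(x,\om)=a(0,T_x\om)$.
\item Ergodicity: invariant events have probability $0$ or $1$.
\item Ellipticity: $a(x,\om)$ is symmetric, with eigenvalues in $[c_1,c_2]$.
\end{enumerate}
A periodic field, shifted uniformly over its cell, is a special case.

Under these assumptions there are correctors $\phi_p$ and skew-symmetric matrix
fields $\sigma_p$, $1\le p\le d$, whose gradients are stationary, centered and square
integrable, such that almost surely
\begin{equation}\label{corrector}
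a(e_p+\nabla\phi_p)=\aeff e_p+\nabla\cdot\sigma_p\quad\text{in }\R^d,
\qquad(\nabla\cdot\sigma_p)_q=\partial_l\sigma_{pql};
\end{equation}
see~\cite[Lemma 1]{GNO}. The constant matrix $\aeff$ is the effective matrix
of~\cite{ABMN}, and it satisfies (H3). We fix the additive constants in
$(\phi,\sigma)$ arbitrarily and set
$(\phi^\eps,\sigma^\eps)=\eps(\phi,\sigma)(\cdot/\eps)$. By the ergodic
theorem~\cite{JKO,GNO}, there is an event $\widetilde\Omega$ of probability one on
which~\eqref{corrector} holds, $(\phi^\eps,\sigma^\eps)\to0$ in
$L^2_{\rm loc}(\R^d)$, and $a^\eps\to\E(a)$ weakly-$*$ in $L^\oo$.

\begin{definition}
We denote by $\eta_\eps=\eta_\eps(\om)$ the smallest $\eta\ge\eps$ such that
\[
\frac1{|B_\eta|}\int_{B_\eta(x)}\big(|\phi^\eps|^2+|\sigma^\eps|^2\big)\le\eta^2
\quad\text{for every }x\in\D .
\]
\end{definition}

\begin{lem}\label{scale}
On $\widetilde\Omega$, $\eta_\eps$ is defined for small $\eps$ and tends to $0$. If $a$
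is periodic, then $\eta_\eps=O(\eps)$. If $d\ge3$ and $a$ has a finite range of
dependence, then $\eta_\eps=O(\eps|\log\eps|^{1/2})$ almost surely.
\end{lem}

\begin{proof}
Every fixed $\eta>0$ satisfies the condition for small $\eps$. In the periodic case
$\phi$ and $\sigma$ are periodic. In the last case,
\cite[Corollary 2]{GO} (see also~\cite[Theorem 4.1 and Proposition 6.2]{AKM}) gives
$c>0$ such that, after subtraction of a random constant,
\[
\sup_{x\in\R^d}\E\exp\Big(c\int_{B_1(x)}\big(|\phi|^2+|\sigma|^2\big)\Big)<\oo .
\]
By the Borel-Cantelli lemma on a fine lattice, the integral is almost surely
$O(\log(2+|x|))$. The averages of $|\phi^\eps|^2+|\sigma^\eps|^2$ over $B_\eta(x)$ are
thus $O(\eps^2|\log\eps|)$, uniformly for $x\in\D$ and $\eps\le\eta\le1$.
\end{proof}

From now on $\om\in\widetilde\Omega$ and $\eta=\eta_\eps\le1/2$. We index
$A,S,P,E$ by $\eps$ for the coefficient $a^\eps$, and by $0$ for $\aeff$. The
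function $y\mapsto y_p-x_p+\phi_p^\eps(y)$ is $a^\eps$-harmonic. De Giorgi's local
bound and Caccioppoli's inequality on the balls $B_\eta(x)$ therefore give
\begin{equation}\label{phi}
\|\phi^\eps\|_\oo\le C\eta,\qquad
\int_{\D_\eta(x)}|\nabla\phi^\eps|^2\le C\eta^d\quad(x\in\D).
\end{equation}
For $U\in H^1(\D)$ with $A_\eps U\in L^1(\D)$ and $\varphi\in C_c^\oo(\D)$,
equation~\eqref{corrector} and the skew-symmetry of $\sigma_p$ yield
\[
\int\varphi\,\nabla U\cdot(a^\eps-\aeff)e_p
=\int\nabla U\cdot(\phi_p^\eps a^\eps-\sigma_p^\eps)\nabla\varphi
-\int\varphi\,\phi_p^\eps A_\eps U .
\]
Hence
\begin{equation}\label{flux}
\Big|\int_\D\varphi\,(a^\eps-\aeff)\nabla U\Big|
\le C\eta\,\|\varphi\|_{C^1}\big(\|\nabla U\|_2+\|A_\eps U\|_1\big).
\end{equation}
With Rellich's theorem, this shows that $(1+A_\eps)^{-1}\to(1+A_0)^{-1}$ strongly in
$L^2(\D)$. The operators being self-adjoint, it follows that
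\begin{equation}\label{spectral}
\Phi(A_\eps)\to\Phi(A_0)\ \text{ strongly in }L^2(\D)
\text{ for every bounded continuous }\Phi:[0,\oo)\to\Cx .
\end{equation}

\subsection{Linear equations}

Our aim is to estimate the linear error~\eqref{linerr} for the pair
$(a^\eps,\aeff)$. In the next three lemmas $\D$ is of class $C^2$. The local
$W^{2,p}$ estimates for the Neumann problem with constant coefficients, for $p=2$
and $p=2d$, then give for $0<r\le1$
\begin{align}
r\|\varpi^{\pm1}\nabla^2f\|_2&\le C\big(\|\varpi^{\pm1}\nabla f\|_2
+r\|\varpi^{\pm1}A_0f\|_2\big),\label{H2}\\
\|\nabla f\|_\oo+r^{1/2}|\nabla f|_{C^{0,1/2}}&\le
C\big(r^{-1}m(f,r)+r\|A_0f\|_\oo\big).\label{C1}
\end{align}
As before, $\varpi$ is the exponential weight with center $x$ and scale $r$.

\begin{lem}\label{lipschitz}
If $(u_0,T)$ is admissible, the lift $Z$ associated with $\aeff$ and $u_0$ satisfies
\[
\sqrt t\,\|\nabla Z(t)\|_\oo+t\|A_0Z(t)\|_\oo\le C\,m(u_0,\sqrt t),\qquad0<t\le T.
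\]
\end{lem}

\begin{proof}
By~\eqref{semigroup} and~\eqref{C1},
$\|\nabla S_0(s)f\|_\oo\le Cs^{-1/2}m(f,\sqrt s)$. Let $Z^n$ be the Picard iterates
for~\eqref{lift} starting from $S_0u_0$, and let
$x_n=\mn{\nabla Z^n}_t+\sup_{s\le t}\sqrt s\,\|\nabla Z^n(s)\|_\oo$. We have
$x_0\le C\,m(u_0,\sqrt t)$. From Lemma~\ref{linear}(a) and the formula
\[
Z^{n+1}(s)=S_0(s/2)Z^{n+1}(s/2)+\int_{s/2}^sS_0(s-s')\,\cN_{\aeff}(Z^n(s'))\,ds'
\]
we get $x_{n+1}\le C(m(u_0,\sqrt t)+x_n^2)$. For small $\delta_0$ it follows that
$x_n\le2C\,m(u_0,\sqrt t)$ for all $n$. This bounds $\nabla Z$. The equation
and~\eqref{apriori} then bound $A_0Z$.
\end{proof}

Let $\Sigma_s=\{y\in\D:\operatorname{dist}(y,\partial\D)<s\}$ and
$\Sigma=\Sigma_{2\eta}$. Let $\chi:\D\to[0,1]$ vanish on $\Sigma_\eta$, equal $1$ outside
$\Sigma$, and satisfy $|\nabla\chi|\le1/\eta$. For $y\in\D\setminus\Sigma_\eta$, let
$\mathcal Mf(y)$ be the average of $f$ over $B_\eta(y)$. To $v$ in the domain of $A_0$
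we associate
\begin{gather*}
W=\chi\,\mathcal M\nabla v,\qquad \tilde v=v+\phi_p^\eps W_p,\\
F_v=(a^\eps-\aeff)(\nabla v-W)+(\phi_p^\eps a^\eps-\sigma_p^\eps)\nabla W_p .
\end{gather*}
The field $W$ is Lipschitz with compact support in $\D$, and~\eqref{phi} gives
$\|\tilde v-v\|_\oo\le C\eta\|\nabla v\|_\oo$.

\begin{lem}\label{expansion}
We have $A_\eps\tilde v=A_0v-\dv F_v$. Let $\eta\le r\le1$, let $\mathsf w$ be $\varpi$
or $\varpi^{-1}$, and let $N=\|\mathsf w\nabla v\|_2+r\|\mathsf wA_0v\|_2$. Then
\begin{align*}
\|\mathsf wF_v\|_{L^2(\D\setminus\Sigma)}+r^{-1}\|\mathsf w(\tilde v-v)\|_2&\le C(\eta/r)\,N,\\
\|\mathsf wF_v\|_{L^2(\Sigma)}+\|\mathsf w\nabla\tilde v\|_{L^2(\Sigma)}&\le C(\eta/r)^{1/2}N .
\end{align*}
\end{lem}

\begin{proof}
By~\eqref{corrector},
$a^\eps\nabla\tilde v-\aeff\nabla v=F_v+\nabla\cdot(W_p\sigma_p^\eps)$. The last field
is divergence free with compact support, which proves the identity.

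The weight $\mathsf w$ varies by a bounded factor on balls of radius $\eta$. The
function $q=1+|\nabla\phi^\eps|+\eta^{-1}(|\phi^\eps|+|\sigma^\eps|)$ satisfies
$\int_{\D_\eta(y)}q^2\le C\eta^d$ for all $y\in\D$. Jensen's inequality and Fubini's
theorem give
\[
\|\mathsf wq\,\mathcal Mf\|_{L^2(\D\setminus\Sigma_\eta)}\le C\|\mathsf wf\|_2,\qquad
\|\mathsf wq\,\mathcal Mf\|_{L^2(\Sigma\setminus\Sigma_\eta)}
\le C\|\mathsf wf\|_{L^2(\Sigma_{3\eta})}.
\]
Integrating along segments, we also have
$\|\mathsf w(\nabla v-W)\|_{L^2(\D\setminus\Sigma)}\le C\eta\|\mathsf w\nabla^2v\|_2$.
Moreover
$|\nabla W|\le|\mathcal M\nabla^2v|+\eta^{-1}\mathbf 1_\Sigma|\mathcal M\nabla v|$.
Therefore the two left-hand sides in the statement are at most
\[
C\eta\|\mathsf w\nabla^2v\|_2+C(\eta/r)\|\mathsf w\nabla v\|_2\quad\text{and}\quad
C\eta\|\mathsf w\nabla^2v\|_2+C\|\mathsf w\nabla v\|_{L^2(\Sigma_{3\eta})},
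\]
respectively. We conclude by~\eqref{H2} and the trace inequality
$\|f\|^2_{L^2(\Sigma_s)}\le Cs\|f\|_2\|f\|_{H^1}$, applied to $f=\mathsf w\nabla v$.
\end{proof}

The boundary layer only contributes a factor $(\eta/r)^{1/2}$ in this lemma. We gain a
second such factor by expanding the heat kernel as well.

\begin{lem}\label{key}
For $f$ in the domain of $A_0$ with $A_0f\in L^\oo$,
\[
\|S_\eps(r^2)(A_\eps-A_0)f\|_\oo\le
\begin{cases}
Cr^{-1}\|\nabla f\|_\oo&\text{if }0<r\le1,\\
C\eta\,r^{-2}\big(\|\nabla f\|_\oo+r\|A_0f\|_\oo\big)&\text{if }\eta\le r\le1 .
\end{cases}
\]
\end{lem}

\begin{proof}
Fix $x$ and let $\psi=k_{r^2}(x,\cdot)$, for the coefficient $a^\eps$. By
Lemma~\ref{expansion}, the value at $x$ of the function to be estimated is
\begin{equation}\label{pairing}
\int_\D(a^\eps-\aeff)\nabla f\cdot\nabla\psi
=\int_\D F_f\cdot\nabla\psi-\int_\D(\tilde f-f)A_\eps\psi .
\end{equation}
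By~\eqref{kernel}, $r\|\nabla\psi\|_1+r^2\|A_\eps\psi\|_1\le C$. This proves the first
bound, and bounds the last integral by $C\eta r^{-2}\|\nabla f\|_\oo$.

Assume $r\ge\eta$, and let $v$ solve $v+r^2A_0v=\psi+r^2A_\eps\psi$. By~\eqref{weighted}
and~\eqref{kernel}, Lemma~\ref{expansion} applies to $v$ with $\mathsf w=\varpi$ and
$N\le Cr^{-1-d/2}$. The function $e=\psi-\tilde v$ solves
\[
e+r^2A_\eps e=v-\tilde v+r^2\dv F_v ,
\]
so~\eqref{weighted} gives $\|\varpi\nabla e\|_2\le C(\eta/r)^{1/2}r^{-1-d/2}$. Adding the
bound on $\nabla\tilde v$, we obtain
\begin{equation}\label{layer}
\|\varpi\nabla\psi\|_{L^2(\Sigma)}\le C(\eta/r)^{1/2}r^{-1-d/2}.
\end{equation}
We now apply Lemma~\ref{expansion} to $f$, with $\mathsf w=\varpi^{-1}$ and
$N\le Cr^{d/2}(\|\nabla f\|_\oo+r\|A_0f\|_\oo)$. Using~\eqref{kernel} on
$\D\setminus\Sigma$ and~\eqref{layer} on $\Sigma$, we get
$\int|F_f||\nabla\psi|\le C(\eta/r)\,r^{-1-d/2}N$. With~\eqref{pairing}, this is the
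second bound.
\end{proof}

We set $R_\beta(\eta)=\eta^\beta$ for $0<\beta<1$, and $R_1(\eta)=\eta|\log\eta|$.

\begin{prop}\label{linearrate}
Let $(u_0,T)$ be admissible with $m(u_0,r)\le Mr^\beta$, and let $\err_\eps$ be the
linear error for the pair $(a^\eps,\aeff)$. If $\D$ is Lipschitz, then
$\err_\eps\to0$. If $\D$ is of class $C^2$, then
$\err_\eps\le C_\beta M R_\beta(\eta_\eps)$, where $C_\beta$ depends only on
$\D,\lambda,c_1,c_2,\beta$.
\end{prop}

\begin{proof}
Let $f$ be one of the nine functions in~\eqref{linerr}; it does not depend on $\eps$.
We have
\[
\cJ_\eps f(t)=S_\eps(t)f(0)+\int_0^tS_\eps(t-s)P_0f(s)\,ds,\qquad P_0f\in L^1(Q_T).
\]
By~\eqref{gauss} and~\eqref{spectral}, the operators $S_\eps(t)$ are uniformly bounded
on $L^1(\D)$ and converge strongly there to $S_0(t)$. Hence $\cJ_\eps f(t)\to f(t)$ in
$L^1$ for every $t$. The functions $\cJ_\eps f$ satisfy~\eqref{apriori} and
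Lemma~\ref{linear}(b) uniformly in $\eps$. They are therefore equicontinuous on
$\overline{Q_T}$, and the convergence is uniform.

If $\D$ is of class $C^2$, Lemma~\ref{lipschitz} gives
$\sqrt s\,\|\nabla f(s)\|_\oo+s\|A_0f(s)\|_\oo\le CMs^{\beta/2}$. Moreover
\[
\cJ_\eps f(t)-f(t)=-\zeta\int_0^tS_\eps(t-s)(A_\eps-A_0)f(s)\,ds .
\]
For $t\le4\eta^2$, the first estimate of Lemma~\ref{key} bounds this by
$CM\eta^\beta$. For $t>4\eta^2$, the two estimates bound it by $CM$ times
\[
\eta\int_0^{t-\eta^2}\Big(\frac{s^{(\beta-1)/2}}{t-s}+\frac{s^{\beta/2-1}}{\sqrt{t-s}}\Big)ds
+\int_{t-\eta^2}^t\frac{s^{(\beta-1)/2}}{\sqrt{t-s}}\,ds
\le C_\beta\,\eta\,t^{(\beta-1)/2}\log\frac t{\eta^2}.
\]
For $4\eta^2<t\le1$, the last expression is at most $C_\beta R_\beta(\eta)$.
\end{proof}

\subsection{The Landau-Lifshitz-Gilbert equation}

Let $0<\beta\le1$ and $u_0\in H^1(\D,\Sp)\cap C^{0,\beta}(\overline\D)$. Let
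$T^*=T^*(\aeff,u_0)\in(0,\oo]$, and let $\bar u$ be the continuous solution on
$[0,T^*)$ of the homogenized problem, as in Remark~\ref{restart}. We can now state
the main theorem.

\begin{thm}\label{main}
Assume (H1)--(H3) and let $\om\in\widetilde\Omega$. Let $T>0$ and, for every $\eps$, let
$u^\eps$ be any weak solution of~\eqref{LLG} on $[0,T]$.
\begin{enumerate}[(a)]
\item Assume $T<T^*$. For small $\eps$, the map $u^\eps$ is continuous on
$\overline{Q_T}$ and is the only weak solution. As $\eps\to0$, $u^\eps\to\bar u$
uniformly on $\overline{Q_T}$. For every $t\in(0,T]$ we have
$E_\eps(u^\eps(t))\to E_0(\bar u(t))$ and
\begin{equation}\label{dissipation}
\kappa\int_0^t\|\partial_tu^\eps\|_2^2\longrightarrow\kappa\int_0^t\|\partial_t\bar u\|_2^2
+\frac12\int_\D\big(\E(a)-\aeff\big)\nabla u_0\cdot\nabla u_0 .
\end{equation}
\item Assume $T<T^*$ and that $\D$ is of class $C^2$. There are positive
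deterministic constants $\eta_*$, $K$ and, for $t\in(0,T]$, $K_t$, such that whenever
$\eta_\eps\le\eta_*$,
\begin{align}
\|u^\eps-\bar u\|_{L^\oo(Q_T)}&\le K\,R_\beta(\eta_\eps),\label{supbound}\\
\big\|\nabla u^\eps(t)-\big(e_p+(\nabla\phi_p)(\cdot/\eps)\big)\otimes\partial_p\bar u(t)\big\|_2^2
&\le K_t\,R_\beta(\eta_\eps).\label{gradbound}
\end{align}
In particular, by Lemma~\ref{scale}, the rates~\eqref{rates} hold almost surely when
$\beta=1$.
\item For arbitrary $T$, every sequence $\eps\to0$ has a subsequence along which
$u^\eps$ converges weakly in $H^1(Q_T)$. Each limit is a weak solution of the
homogenized problem in the sense of Definition~\ref{weak}, including (D4), and it
coincides with $\bar u$ before $T^*$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: uniform convergence.} Let $T<T^*$. Choose an integer $n_0$ so large that,
with $h=T/n_0$, we have $h\le1$ and $m(\bar u(t),\sqrt h)\le\delta_0/2$ for all
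$t\le T$. Let $t_n=nh$, and let $\err^n_\eps$ be the linear error for the admissible
pair $(\bar u(t_n),h)$. The maps $\bar u(t_n)$ are H\"older continuous, so
$\err_\eps^n\to0$ by Proposition~\ref{linearrate}. If $\D$ is of class $C^2$, they are
Lipschitz for $n\ge1$ by Lemma~\ref{lipschitz}, and
$\err_\eps^n\le KR_\beta(\eta_\eps)$ for all $n$.

Let $d_n=\sup_{t\le t_n}\|u^\eps(t)-\bar u(t)\|_\oo$, so that $d_0=0$. Suppose that
$d_n\le\delta_0/4$. Then $(u^\eps(t_l),h)$ is admissible for all $l\le n$. By
Theorem~\ref{unique} and Remark~\ref{restart}, $u^\eps$ is uniquely determined up to
$t_{n+1}$, is continuous there, and satisfies the energy equality. On
$[t_n,t_{n+1}]$ it is the projection of the lift associated with $a^\eps$ and
$u^\eps(t_n)$. We compare this lift with the one associated with $a^\eps$ and
$\bar u(t_n)$ by Proposition~\ref{local}(b). We compare the latter with the lift
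associated with $\aeff$ and $\bar u(t_n)$ by Theorem~\ref{transfer}. Since $\pi$ is
Lipschitz, we obtain
\[
d_{n+1}\le Cd_n+K\err_\eps^n .
\]
If $\max_n\err_\eps^n$ is below a deterministic threshold, the induction reaches $n_0$
and gives $d_{n_0}\le K\max_n\err_\eps^n$. This proves the uniqueness, the uniform
convergence and~\eqref{supbound}.

\emph{Step 2: the energies.} Fix $t\in(t_n,t_{n+1}]$ and write $U^\eps=u^\eps(t)$,
$U^0=\bar u(t)$. By~\eqref{tension}, \eqref{vbound} and (D4),
\begin{equation}\label{L1}
\|A_\eps U^\eps\|_1\le c_2\|\nabla u_0\|_2^2+\frac C{t-t_n}\le K_t ,
\end{equation}
and the same holds for $\eps=0$. For $0<s\le1$,
\[
2E_\eps(U^\eps)=\int_\D A_\eps U^\eps\cdot\big(U^\eps-e^{-sA_\eps}U^\eps\big)
+\int_\D U^\eps\cdot A_\eps e^{-sA_\eps}U^\eps .
\]
By~\eqref{spectral}, the second integral converges to its value for $\eps=0$.
By~\eqref{semigroup}, the first is at most $CK_t\,m(U^\eps,\sqrt s)$ in absolute value.
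Thus $\limsup_\eps|E_\eps(U^\eps)-E_0(U^0)|\le CK_t\,m(U^0,\sqrt s)$, and we let
$s\to0$. Since $E_\eps(u_0)\to\frac12\int\E(a)\nabla u_0\cdot\nabla u_0$, the energy
equalities give~\eqref{dissipation}. This proves (a).

\emph{Step 3: the gradients.} Let $\D$ be of class $C^2$ and $v=\bar u(t)$. By
Lemma~\ref{lipschitz} and~\eqref{C1}, $A_0v$ is bounded and $\nabla v\in C^{0,1/2}$.
Lemma~\ref{expansion} with $r=1$ gives $\|F_v\|_2^2\le K_t\eta$. The map
$e=U^\eps-\tilde v$ satisfies $\|e\|_\oo\le K_tR_\beta(\eta)$ and
$A_\eps e=A_\eps U^\eps-A_0v+\dv F_v$. Testing with $e$ and using~\eqref{L1}, we get
$\|\nabla e\|_2^2\le K_tR_\beta(\eta)$. Moreover, for each component of $v$,
\[
\nabla\tilde v-(e_p+\nabla\phi_p^\eps)\partial_pv
=(W_p-\partial_pv)\nabla\phi_p^\eps+\phi_p^\eps\nabla W_p .
\]
We have $|W-\nabla v|\le K_t(\eta^{1/2}+\mathbf 1_\Sigma)$ and
$\|\nabla W\|_2\le K_t\eta^{-1/2}$. By~\eqref{phi}, $\|\phi^\eps\|_\oo\le C\eta$,
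$\|\nabla\phi^\eps\|_2\le C$ and $\|\nabla\phi^\eps\|_{L^2(\Sigma)}\le C\eta^{1/2}$. The
right-hand side therefore has $L^2$ norm at most $K_t\eta^{1/2}$, which
proves~\eqref{gradbound}.

\emph{Step 4: arbitrary times.} By (D4), $(u^\eps)$ is bounded in $H^1(Q_T)$ and in
$L^\oo(0,T;H^1)$. Along a subsequence it converges to some $u$, weakly in $H^1(Q_T)$
and strongly in $C([0,T],L^2)$. The limit satisfies (D1) and (D3).
By~\eqref{tension}, $A_\eps u^\eps$ is bounded in $L^1(Q_T)$. Hence~\eqref{flux} gives
$a^\eps\nabla u^\eps\rightharpoonup\aeff\nabla u$ in $L^2(Q_T)$, and we can pass to the
limit in (D2).

For every $t$ and $s>0$, the spectral theorem and~\eqref{spectral} give
\[
2E_\eps(u^\eps(t))\ge\int_\D u^\eps(t)\cdot A_\eps e^{-sA_\eps}u^\eps(t)
\longrightarrow\int_\D u(t)\cdot A_0e^{-sA_0}u(t).
\]
Letting $s\to0$, we get $\liminf E_\eps(u^\eps(t))\ge E_0(u(t))$. Now let
$0<s<\min(t,T^*)$. For small $\eps$, Step 1 shows that (D4) is an equality at time $s$.
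Subtracting it from (D4) at time $t$ gives
\[
E_\eps(u^\eps(t))+\kappa\int_s^t\|\partial_tu^\eps\|_2^2\le E_\eps(u^\eps(s)).
\]
By (a), the right-hand side tends to $E_0(\bar u(s))\le E_0(u_0)$. We take the lower
limit and then let $s\to0$, which gives (D4) for $u$. By Remark~\ref{restart},
$u=\bar u$ before $T^*$.
\end{proof}

\begin{rem}
The power of $\eps$ in~\eqref{rates} cannot be improved. In the setting of (b), fix
$t\in(0,T]$ and assume that the corrector term
$\nabla\phi_p(0,\om)\otimes\partial_p\bar u(t,x)$ is not zero in
$L^2(\D\times\Omega)$. Stationary vector fields that are bounded together with their
gradient are dense among square integrable stationary fields, by truncation and
mollification. We can thus choose such a field $\Psi$, and
$\varphi\in C_c^\oo(\D)$, so that
$I=\E(\Psi\cdot\nabla\phi_p)\int\varphi\,\partial_p\bar u(t)\ne0$. By~\eqref{gradbound}
and the ergodic theorem, almost surely
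\[
\int_\D\varphi(x)\,\Psi_q(x/\eps)\,\partial_q(u^\eps-\bar u)(t,x)\,dx\longrightarrow I .
\]
An integration by parts shows that the integral is
$O(\eps^{-1}\|u^\eps(t)-\bar u(t)\|_\oo)$. Hence
$\liminf\eps^{-1}\|u^\eps(t)-\bar u(t)\|_\oo>0$.
\end{rem}

\begin{rem}
Step 1 also applies to H\"older continuous data $u_0^\eps\in H^1(\D,\Sp)$ that converge
uniformly to $u_0$, with $d_0=\|u_0^\eps-u_0\|_\oo$. For small $\eps$,
estimate~\eqref{supbound} then holds with the additional term $Kd_0$. This covers data
adapted to the microstructure.
\end{rem}

\section*{Conclusion}

As long as the homogenized solution is continuous, the homogenization error for the
Landau-Lifshitz-Gilbert equation is bounded in the uniform norm by the error in
finitely many linear problems. This holds for discontinuous random coefficients,
for unprepared data, and for every weak solution with the energy inequality. For
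Lipschitz data it leads to the rates~\eqref{rates}, which are optimal up to
logarithms.

Some questions are left open. After $T^*$ we obtain the energy inequality, but
convergence only along subsequences. We do not know the best power of the logarithm
in~\eqref{rates}. The proofs require $\lambda>0$, and we have treated only the exchange
energy, without anisotropy or stray field.

\end{document}
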